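# Application of Self-Organizing Maps to clustering large portfolios: exact recovery where ultrametric trees fail

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare the Self-Organizing Map (SOM) with the ultrametric method in a factor model of $N$ stocks observed at $T$ times, with correlation $\rho$ inside each sector. If $\rho\sqrt{T\log N}$ is small, then single, average and complete linkage do no better than guessing, and neither does any method based on the minimum spanning tree or the planar filtered graph. In contrast, a randomly initialized batch SOM classifies every stock correctly, in linear time, once $\rho T>4\log N$ and $\rho^2NT\gg\log N$. The constant 4 is optimal among all methods. For $T=N$, the map resolves correlations weaker by a factor $N^{1/2-o(1)}$ than those the trees require.

## 1 Introduction

The groups in a large portfolio have to be inferred from a correlation matrix whose entries are mostly noise. Hierarchical trees join the most correlated stocks first and never revise a decision (Mantegna (1999)). The Self-Organizing Map compares each stock with prototypes, each of which averages many stocks (Kohonen (1995)).

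Zherebtsov, Kuperin (2003) applied both methods to the DJIA and NASDAQ100. The methods agreed on the small portfolio and disagreed on the large one, and the authors concluded that the SOM is better suited to large samples. Their data had no ground truth, so the disagreement could not show which method was right.

Later theory has not settled the comparison.

- **Trees.** Linkage methods succeed when $\rho\ge C\sqrt{\log N/T}$ (Marti et al (2016); see also Even et al (2024)). Marti et al ask how the critical series length behaves as $\rho\to0$. Balcan et al (2014) construct deterministic examples in which early wrong merges ruin the tree.
- **Optimal methods.** Spectral methods tolerate noise that grows with $N$ (Balakrishnan et al (2011)). The limits of exact recovery were found by Bunea et al (2020), Ndaoud (2022) and Chen, Yang (2021). They are reached by spectrally initialized or semidefinite algorithms, whereas Lloyd's algorithm can stall in high dimension (Lederman et al (2026)).
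- **Maps.** The theory of the SOM mainly concerns ordering and convergence (Cottrell et al (1998)). We know of no earlier theorem on recovery of high-dimensional clusters by a SOM.

In the present paper we prove the advantage of the SOM and measure it. There are $K\ge2$ sectors, with $K$ fixed, and the labels $z_1,\dots,z_N$ are independent and uniform on $\{1,\dots,K\}$. After removal of the market mode, the logarithmic returns are

$$S_i(t)=\sqrt{\rho}\,F_{z_i}(t)+\sqrt{1-\rho}\,\epsilon_i(t),\qquad 1\le t\le T,\tag{1}$$

where all $F_k(t)$ and $\epsilon_i(t)$ are independent standard normal variables, independent of the labels. All limits are taken as $N\to\infty$. The abbreviation "whp" means with probability tending to one.

The paper is organized as follows. Sections 2 and 3 describe the map and the trees. Section 4 proves that the trees fail, and Section 5 that the map succeeds. Section 6 compares both with the best possible method, and Section 7 concludes.

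## 2 The principle of the map

Put $n=T-1$ and $r=\rho/(1-\rho)$. After subtracting time averages and rescaling, the series (1) become vectors in $\mathbb R^n$:

$$X_i=m_{z_i}+x_i,\qquad m_k=\sqrt r\,f_k,\qquad f_k,\ x_i\ \text{independent }\mathcal N(0,I/n).$$

Let $U_i=X_i/\|X_i\|$. The Pearson correlations are $Y_{ij}=U_i\cdot U_j$. We extend the dot product bilinearly to $\mathbb C^n$.

The map has $M$ neurons on a ring, at the points $e_j=\exp(2\pi\mathrm i j/M)$, where $M\ge6$ is even. The neighborhood kernel is

$$\Lambda_{jl}=1+\cos\frac{2\pi(j-l)}M .$$

We use the batch algorithm with the winner rule of Luttrell (1994), Graepel et al (1998) and Heskes (1999). The winner $j(U)$ minimizes $\sum_l\Lambda_{jl}\|U-w_l\|^2$, where the $w_l$ are the prototypes.

The initial prototypes are independent uniform unit vectors. The stocks are divided into $L=\lceil\log N\rceil$ rough batches of size $b=\lfloor N/(3L)\rfloor$, two fine batches of size $\lfloor N/3\rfloor$, and a remainder.

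**Rough tuning.** Each stock of the current batch is presented long and short, as $U_i$ and $-U_i$. The prototypes are then replaced by

$$w_j=\frac{\sum_U\Lambda_{j,j(U)}\,U}{\sum_U\Lambda_{j,j(U)}} .$$

**Fine tuning.** Only long positions are presented, and updates have radius zero.

1. Find the winners of the first fine batch with the rough map. Discard the neurons that win less than a fraction $1/(2M)$ of it. Move each remaining prototype to the sum of the stocks it won, rescaled to unit length.
2. Assign each stock of the second fine batch to its nearest prototype, and recompute the prototypes in the same way.
3. Assign all other stocks to their nearest final prototype.

The algorithm knows neither $\rho$ nor $K$. It reads each stock at most twice, so for fixed $M$ it takes $O(NT)$ operations.

Rough tuning has a simple form. For $y\in\mathbb C$ let $e(y)$ be the point $e_j$ nearest to $y$ in direction, and put $V=\sum_le_lw_l$. If opposite prototypes have equal norms, then $\sum_le_l\|w_l\|^2=0$, and

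$$\sum_l\Lambda_{jl}\|U-w_l\|^2=\text{const}-2\,\mathrm{Re}(\bar e_j\,V\cdot U).$$

So the winner is $e(V\cdot U)$, and $-U$ has the opposite winner; ties have probability zero. The update becomes

$$w_j=b^{-1}\mathrm{Re}(\bar e_jV'),\qquad V'=\sum_{i\in\text{batch}}e(V\cdot U_i)\,U_i.\tag{2}$$

Opposite prototypes again have equal norms, and $\sum_le_lw_l$ is a positive multiple of $V'$. Thus rough tuning is the iteration $V\mapsto V'$.

This iteration resembles the generalized power method for phase synchronization (Boumal (2016)). Fresh batches were used by Chaudhuri et al (2009) to study 2-means from a random start.

## 3 Ultrametric trees and correlation filters

An agglomerative method repeatedly merges the two clusters with the largest score. For single, average and complete linkage, the score is respectively the maximum, mean and minimum of the correlations between the clusters. Average linkage with the distance $1-Y_{ij}$ is the method of Zherebtsov, Kuperin (2003). Ties are always broken by a fixed order.

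A *cut* of the tree is a partition of the stocks into nodes of the tree, called branches. The branches may lie at different heights. The *purity* of a cut is the fraction of stocks classified correctly when every branch is given its most frequent true label.

A *filter* is a measurable map $\Phi$ from real symmetric arrays $(Y_{ij})_{i\ne j}$ to graphs on the stocks, with the following property:

> If $Y'=Y$ on the edges of $\Phi(Y)$ and $Y'\le Y$ elsewhere, then $\Phi(Y')=\Phi(Y)$.

This is a version of outer consistency (Kleinberg (2002), Ackerman et al (2010)). We write $\Phi[Y]$ for the graph together with its edge weights $Y_{ij}$. A graph is *$d$-degenerate* if its vertices can be ordered so that each has at most $d$ earlier neighbors. The following are filters.

- **The minimum spanning tree and the planar maximally filtered graph** (Tumminello et al (2005)). Edges are examined in decreasing order of $Y_{ij}$ and kept if the graph stays acyclic, respectively planar. A rejected edge that is lowered is examined later, against a larger graph, and is rejected again. These graphs are 1-degenerate and 5-degenerate. The weighted spanning tree determines the single linkage tree (Gower, Ross (1969)).

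- **The $k$-nearest-neighbor graph.** Lowering non-edges leaves the $k$ largest entries of each row unchanged. The graph is $2k$-degenerate.

- **Average or complete linkage at level $h$.** Merge as long as the largest score is at least $h$, and make each resulting cluster a clique. Lowering non-edges leaves the scores of the performed merges unchanged and raises no other score. So the same merges are made, and the process stops at the same point.

## 4 Study of the sector model by the ultrametric method

Put

$$\beta=\rho\sqrt{T\log N}.$$

**Theorem 1.** *Fix $d$ and $\gamma>0$. There is $\beta_0>0$ such that the following holds if $\beta\le\beta_0$ and $T/\log^3N\to\infty$. Let $\Phi$ be a filter, and let any measurable rule compute from $\Phi[Y]$ a list of at most $e^{\gamma^2N}$ labelings. Then the probability that $\Phi(Y)$ is $d$-degenerate and some listed labeling agrees with $z$ on more than $(1/K+\gamma)N$ stocks tends to zero.*

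A list can contain all $K!$ renamings of an estimate. So the theorem covers every clustering algorithm run on the weighted graph, whatever its running time.

**Theorem 2.** *Fix $\gamma,\kappa>0$. There are $\beta_0,\delta>0$ such that the following holds if $\beta\le\beta_0$ and $T\ge N^\kappa$. Whp, every cut with at most $\delta N$ branches of the single, average or complete linkage tree has purity at most $1/K+\gamma$.*

The idea of the proof is that whatever a filter outputs can also be produced from pure noise, by slightly raising the retained correlations. Only $O(N)$ entries have to be raised, so the cost in probability is small.

Assume from now on that $\beta\le1$ and $T/\log^3N\to\infty$. Condition on factors with $\|f_k\|^2\le2$, which holds whp, and on the labels. Then $X_i=\mu_i+x_i$ with deterministic $\mu_i$ satisfying $\|\mu_i\|^2\le2r$. Put $g=5\sqrt{\log N/n}$, and let $\mathcal G$ be the event that

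$$|x_i\cdot x_j-\delta_{ij}|<g,\qquad|\mu_i\cdot x_j|<g\sqrt{2r}\qquad\text{for all }i,j.$$

It holds whp, uniformly in $(\mu_i)$. This follows from the Gaussian tail bound, polarization, and

$$P(|\chi_n^2/n-1|\ge u)\le2e^{-nu^2/8},\qquad0\le u\le1.\tag{3}$$

On $\mathcal G$ we have $\|X_i\|=1+O(g)$. Hence, for an absolute constant $C_0$,

$$|Y_{ij}-x_i\cdot x_j|\le\varepsilon:=C_0(r+g^2)\qquad(i\ne j).\tag{4}$$

The assumptions give $\varepsilon=o(g)$ and $n\varepsilon g=O(\beta)+o(1)$.

**Lemma 1.** *Let $\mathcal Q$ be the law of $\Phi[(x_i\cdot x_j-2\varepsilon)_{i\ne j}]$, which does not depend on $(\mu_i)$. For every measurable set $\mathcal A$ of weighted $d$-degenerate graphs,*

$$P(\mathcal G,\ \Phi[Y]\in\mathcal A)\le e^{(C\beta+o(1))N}\,\mathcal Q(\mathcal A).$$

*Here $C$ depends only on $d$, and the $o(1)$ is uniform.*

*Proof.* Fix a $d$-degenerate graph $H$. Order the vertices so that the set $J_i$ of earlier neighbors of $i$ has at most $d$ elements. On $\mathcal G$ define a map $\Psi_H:x\mapsto x'$ recursively by

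$$x_i'=x_i+u_i,\qquad u_i=\sum_{j\in J_i}a_{ij}x_j',$$

where the coefficients are chosen so that

$$x_i'\cdot x_j'=Y_{ij}+2\varepsilon\qquad(j\in J_i).\tag{5}$$

Constants in this proof depend only on $d$.

*Size of the displacement.* We claim that for large $N$,

$$|a_{ij}|\le4\varepsilon,\qquad\|u_i\|\le8d\varepsilon,\qquad u_i\cdot x_l=O(\varepsilon g)\quad(l\notin J_i).\tag{6}$$

Suppose that this holds for the vertices before $i$. Then the Gram matrix $\Gamma$ of $(x_j')_{j\in J_i}$ is $I+O(g)$. Equation (5) reads

$$(\Gamma a_i)_j=Y_{ij}-x_i\cdot x_j+2\varepsilon-x_i\cdot u_j .$$

Since $i\notin J_j$, the right side is at most $3\varepsilon+O(\varepsilon g)$ in absolute value. So the solution is unique and $|a_{ij}|\le4\varepsilon$. The second bound follows from $\|x_j'\|\le2$. The third follows from $|x_j'\cdot x_l|\le g+16d\varepsilon$ for $j\ne l$.

*The output is preserved.* If $\{i,l\}$ is not an edge of $H$, then (4) and (6) give

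$$x_i'\cdot x_l'=x_i\cdot x_l+O(\varepsilon g)\le Y_{il}+2\varepsilon.$$

So the array $Y'_{il}=x_i'\cdot x_l'-2\varepsilon$ equals $Y$ on $H$ and is at most $Y$ elsewhere. Hence $\Phi(Y)=H$ implies $\Phi[Y']=\Phi[Y]$.

*Injectivity.* Let $x,\tilde x\in\mathcal G$ have the same image and agree before vertex $i$. Then $x_i-\tilde x_i=\sum_{l\in J_i}c_lx_l'$ for some $c_l$. By (5), $U_i\cdot U_j=\tilde U_i\cdot U_j=Y_{ij}$ for $j\in J_i$, so

$$(x_i-\tilde x_i)\cdot U_j=(\|X_i\|-\|\tilde X_i\|)\,Y_{ij}.$$

Since $U_j\cdot x_l'=\delta_{jl}+O(g)$, the left side is $c_j+O(g\max|c_l|)$. The right side is $O(g\max|c_l|)$. Therefore all $c_l$ vanish.

*Jacobian.* The derivative of $\Psi_H$ is block triangular. Let $\Xi$ be the matrix with columns $x_j'$, $j\in J_i$. Let $B$ be the derivative of $(Y_{ij})_{j\in J_i}$ in $x_i$; its rows are $(U_j-Y_{ij}U_i)^\top/\|X_i\|$. The $i$-th diagonal block is $I+\Xi\Gamma^{-1}(B-\Xi^\top)$. By Sylvester's determinant identity, its determinant is

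$$\det(\Gamma^{-1}B\,\Xi)=1+O(g),$$

because $B\Xi=I+O(g)$.

*Change of variables.* Taking $l=i$ in (6) gives $\|x_i'\|^2=\|x_i\|^2+O(\varepsilon g)$. So the Gaussian densities at $x$ and $x'$ differ by a factor $e^{O(Nn\varepsilon g)}$. Consequently

$$P(\mathcal G,\ \Phi(Y)=H,\ \Phi[Y]\in\mathcal A)\le e^{CN(n\varepsilon g+g)}\,\mathcal Q(\mathcal A\cap\{\text{the graph is }H\}).$$

The sets on the right are disjoint for different $H$. Summing over $H$ proves the lemma. ∎

*Proof of Theorem 1.* Apply Lemma 1 for each $z$, with $\mathcal A$ the set of weighted $d$-degenerate graphs whose list contains a labeling that agrees with $z$ on more than $(1/K+\gamma)N$ stocks. Then average over $z$.

Under $\mathcal Q$ the list is independent of $z$. By Hoeffding's inequality, each listed labeling has such an agreement with probability at most $e^{-2\gamma^2N}$. The total probability is therefore at most $o(1)+\exp\{(C\beta-\gamma^2+o(1))N\}$. Take $\beta_0=\min(1,\gamma^2/(2C))$. ∎

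For average and complete linkage we need a level at which the clusters are bounded in size but not too numerous.

**Lemma 2.** *Fix an integer $q\ge2$ and $0<\kappa\le1$, and let $T\ge N^\kappa$. There are constants $a>0$ and $s$ such that, whp, average and complete linkage at level $h=ag$ each give at most $2N/q$ clusters, all of size less than $s$.*

*Proof.* Choose $a$ with $201a^2q^2\le\kappa/8$, and an integer $s$ with $\sqrt s-1\ge2/a$.

*There are no large clusters.* By (3) and a union bound, whp every set $A$ of $s$ stocks satisfies $\|\sum_{i\in A}x_i\|^2\le s(1+g\sqrt s)$. On $\mathcal G$, the mean correlation inside $A$ is then at most $g/(\sqrt s-1)+\varepsilon<h$.

On the other hand, each pair in a cluster was joined by exactly one merge, and the mean correlation across that merge was at least $h$. So the mean correlation inside a cluster is at least $h$. By averaging, a cluster of size at least $s$ would contain an $s$-element set with the same property, which is impossible.

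*There are few small clusters.* Put $p=\lfloor N^{\kappa/4}\rfloor$. Suppose that $A_1,\dots,A_p,B_1,\dots,B_p$ are distinct clusters of size less than $q$. All remaining scores are below $h$. So, on $\mathcal G$, every product $A_l\times B_j$ contains a pair $(v,i)$ with $x_v\cdot x_i<2h$. We bound the probability of this for fixed disjoint sets.

Condition on the vectors $x_v$, $v\in\bigcup_lA_l$, and assume that they satisfy the inequalities of $\mathcal G$. The eigenvalues of their Gram matrix lie within $\eta=pqg$ of 1, and $\eta\le N^{-\kappa/4+o(1)}$. For $i\in B_j$ we can therefore write

$$\sqrt n\,x_v\cdot x_i=\sqrt{1-\eta}\,Z_{vi}+Z_{vi}'.$$

Here the $Z_{vi}$ are independent standard normal, and the $Z'_{vi}$ are centered normal with variances at most $2\eta$.

Put $t=\sqrt n\,h=5a\sqrt{\log N}$, and fix $j$. The probability that some $|Z_{vi}'|$ with $i\in B_j$ exceeds $t$ is at most $2pq^2e^{-t^2/(4\eta)}$. For each $l$, independently, all $Z_{vi}$ on $A_l\times B_j$ exceed $4t$ with probability at least $N^{-201a^2q^2}\ge N^{-\kappa/8}$.

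Thus, except with probability

$$\pi_N\le2pq^2e^{-t^2/(4\eta)}+\exp(-pN^{-\kappa/8}),$$

there is an $l$ for which $x_v\cdot x_i\ge2h$ throughout $A_l\times B_j$. The number $\pi_N$ decays faster than every power of $N$.

The exceptional events are conditionally independent for different $j$, and there are at most $N^{2pq}$ choices of the sets. Since $(N^{2q}\pi_N)^p\to0$, whp fewer than $2p$ clusters have size less than $q$. So the number of clusters is at most $N/q+2p\le2N/q$. ∎

*Proof of Theorem 2.* For single linkage, list all labelings that are constant on the branches of some cut with at most $\delta N$ branches. This list is a function of the weighted spanning tree. Its size is at most $\sum_{m\le\delta N}\binom{2N}mK^m$, which is at most $e^{\gamma^2N}$ for small $\delta$. Apply Theorem 1 with $d=1$.

For average or complete linkage, we may assume $\kappa\le1$. Take $q\ge8\gamma^{-2}\log K$ and the level $h$ of Lemma 2. If there are at most $2N/q$ clusters at that level, list all labelings that are constant on them; otherwise list none. There are at most $K^{2N/q}\le e^{\gamma^2N/4}$ such labelings. Theorem 1, with $d=s$ and $\gamma/2$, shows that whp the level-$h$ partition has purity at most $1/K+\gamma/2$.

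Each branch of any cut is either a union of level-$h$ clusters or a subset of one. Taking unions cannot increase purity. The branches of the second kind cover at most $s\delta N$ stocks. Take $\delta\le\gamma/(2s)$. ∎

**Remark.** The scale $\beta\asymp1$ in Theorem 1 is sharp. Suppose instead that $\beta\to\infty$, with $\rho\to0$ and $T/\log^3N\to\infty$. For a given stock $i$, uniformly in $j\ne i$,

$$Y_{ij}=r\,\mathbf 1\{z_j=z_i\}+U_i\cdot x_j+o_P(r).$$

The variables $U_i\cdot x_j$ are independent $\mathcal N(0,1/n)$. In every sector, the $k$ largest of them lie within $O_P((n\log N)^{-1/2})=o_P(r)$ of a common constant. So all but $o_P(N)$ edges of the $k$-nearest-neighbor graph lie inside sectors.

Now list the labelings for which at most $\delta N$ edges join different labels. Deleting these edges leaves at most $N/(k+1)+2\delta N$ components. For large $k$ and small $\delta$, the list therefore has at most $e^{\gamma^2N}$ members, and whp it contains $z$.

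## 5 Application of the SOM method to the sector model

**Theorem 3.** *Fix $\gamma>0$ and an even $M\ge\max(6,K)$. Suppose that*

$$\rho\to0,\qquad\rho T\ge(4+\gamma)\log N,\qquad\frac{\rho^2NT}{\log N}\to\infty.\tag{7}$$

*Then the probability that the map of Section 2 outputs exactly the partition into sectors tends to*

$$\prod_{k=1}^{K-1}\Big(1-\frac kM\Big)\ \ge\ 1-\frac{K(K-1)}{2M}.$$

*In particular, recovery is exact whp if $M$ grows sufficiently slowly.*

The first batch gives each sector a faint random direction on the ring. The next batches amplify these directions without turning them, until each sector locks onto one neuron. Asymptotically, the only failure is a collision of two sectors.

In this section constants depend only on $K$ and $M$, unless stated otherwise. By (7),

$$\tau:=(r+1/b)^{1/2}\to0,\qquad\lambda:=\min\big(r\sqrt{nb},\sqrt{rn}\big)\to\infty.$$

Since $rn\to\infty$, we can choose $\eta$ with $r+n^{-1/2}=o(\eta)$ and $\eta=o(\tau)$. We condition throughout on factors with $|f_k\cdot f_l-\delta_{kl}|\le\eta$, which holds whp. The letters $z,x,X,U$ without an index refer to a generic new stock.

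### 5.1 Sums of stocks

**Lemma 3.** *For every unit vector $v$,*

$$E|v\cdot U|^2\le Cr,\qquad E|v\cdot(U-X)|\le C\sqrt r\,\eta.$$

*Let $(\phi_i,\tilde\phi_i,U_i)$, $i\le b$, be i.i.d. with $|\phi_i|,|\tilde\phi_i|\le1$, where $b$ is any batch size. Put $W=\sum\phi_iU_i$ and $\theta=E\phi U$, and define $\tilde W,\tilde\theta$ likewise. Then $\|\theta\|^2\le Cr$, $\operatorname{Var}(W\cdot m_k)\le Cbr^2$, and*

$$E\,W\cdot\tilde W=bE\phi\tilde\phi+b(b-1)\,\theta\cdot\tilde\theta,$$

$$\operatorname{Var}(W\cdot\tilde W)\le C\big(b+b^2r+b^3r(\|\theta\|^2+\|\tilde\theta\|^2)\big)\le C(b+b^2r)^2/b.$$

*Proof.* We have $E|v\cdot X|^2\le Cr$ and $E(1-\|X\|^2)^2\le C(1/n+r^2)$. The first bound follows from $|v\cdot U|^2\le4|v\cdot X|^2+\mathbf 1\{\|X\|<1/2\}$ and Chebyshev's inequality. The second follows from $U-X=(1-\|X\|)U$ and Cauchy–Schwarz. The first bound gives the claims about $\theta$ and $W\cdot m_k$.

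The diagonal terms of $W\cdot\tilde W$ are independent and bounded. The other terms form a U-statistic. Its kernel has second moment at most $Cr$, and its one-variable conditional means have second moments at most $Cr\|\theta\|^2$ and $Cr\|\tilde\theta\|^2$. This gives the variance bound. ∎

### 5.2 One step of rough tuning

We describe $V$ by its *signals* $s_k$ and its *anisotropy* $\alpha$:

$$s_k=\frac{\sqrt n\,V\cdot m_k}{\|V\|},\qquad\sigma=\max_k|s_k|,\qquad\alpha=\frac{V\cdot V}{\|V\|^2}.$$

A new stock of sector $k$ has winner $e(s_k+\zeta)$, where $\zeta$ is a centered complex Gaussian variable with $E|\zeta|^2=1$ and $E\zeta^2=\alpha$. Put

$$\psi(s,\alpha)=E\,e(s+\zeta),\qquad\chi(s,\alpha)=E\,e(s+\zeta)^2.$$

The cell $\{y:e(y)=e_j\}$ is a wedge bounded by two lines. Let the *depth* $D_j(s)$ be the smaller of the signed distances from $s$ to these lines, counted positive inside the wedge. It is positively homogeneous and 1-Lipschitz, and $D_j(e_j)=\sin(\pi/M)$. We write $\partial,\bar\partial$ for the Wirtinger derivatives in $s$.

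**Lemma 4.** *There is $c_0>0$ such that, for $|\alpha|\le1/2$:*

*(a) $\psi(s,\alpha)=c_0s+O(|s|^2+|s||\alpha|)$, and $|\psi(s,\alpha)-\psi(s,0)|\le C|\alpha|\min(1,|s|)$.*

*(b) $\partial\psi=c_0+O(|s|+|\alpha|)$, and $\bar\partial\psi=-c_0\alpha/4+O(|s|+|\alpha|^2)$.*

*(c) $|\chi(s,\alpha)|\le\frac2\pi|\alpha|+O(|s|+|\alpha|^2)$.*

*(d) If $D_j(s)>0$, then $D_j(\psi(s,0))\ge c\min(1,D_j(s))$.*

*Proof.* For $|\alpha|\le1/2$, the functions $\psi$ and $\chi$ are Gaussian smoothings of bounded functions. So they are smooth, with bounded derivatives of each order. Since $M$ is even, $\psi(0,\alpha)=0$.

The function $\psi(\cdot,0)$ commutes with rotation by $2\pi/M$. Its Taylor series therefore contains only monomials $s^p\bar s^q$ with $p-q\equiv1\pmod M$. As $M\ge6$, neither $\bar s$ nor $\bar s^3$ occurs. The coefficient of $s$ is $c_0=E[e(\zeta)\bar\zeta]$, which is real by symmetry and positive. This proves (a) and the first part of (b).

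If we let $v=E|\zeta|^2$ vary as well, the heat equations are

$$\partial_\alpha\psi=\tfrac12\partial^2\psi,\qquad\partial_{\bar\alpha}\psi=\tfrac12\bar\partial^2\psi,\qquad\partial_v\psi=\partial\bar\partial\psi.$$

At $\alpha=0$ the dependence on $v$ is $\psi(s/\sqrt v,0)$, so $\partial^2\bar\partial\psi(0,0)=-c_0/2$. At the origin we obtain $\partial_\alpha\bar\partial\psi=-c_0/4$ and $\partial_{\bar\alpha}\bar\partial\psi=\frac12\bar\partial^3\psi=0$. This completes (b).

The argument $\varphi$ of $\zeta$ has density $\frac1{2\pi}\big(1+\mathrm{Re}(\bar\alpha e^{2\mathrm i\varphi})+O(|\alpha|^2)\big)$. Under the uniform law, $e(\zeta)^2$ has mean zero. The mean of $|\cos2\varphi|$ is $2/\pi$, and (c) follows.

For (d), take either boundary line, at distance $D\ge D_j(s)$ from $s$. Reflection in this line commutes with $e(\cdot)$. Moreover, $e(y)$ lies on the same side of the line as $y$, at distance at least $\sin(\pi/M)$ from it. Pair each $y$ with its reflection; the density of $s+\zeta$ is larger on the side of $s$. So the signed distance of $\psi(s,0)$ from the line is at least $\sin(\pi/M)\,P(|\mathcal N(0,\tfrac12)|\le D)$. ∎

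**Lemma 5.** *Condition on $V$, and let primes refer to the result of the step (2). Put $G=br\sqrt n/(K\|V'\|)$. There are random variables $\xi_k$ and $Z\ge\max|\xi_k|$, with $EZ^2\le C$, such that the following hold.*

*(a) The new signals are*

$$s_k'=G\big(\psi(s_k,\alpha)+A_k+b^{-1/2}\xi_k\big).$$

*Here $|A_k|\le C\eta+C(rn)^{-1/2}$. If $|\alpha|\le1/2$, then also $|A_k|\le C\eta+C|s_k|/(rn)$.*

*(b) $G\ge c\lambda$, except with probability $C/b$.*

*(c) If $\sigma+|\alpha|$ is below a small constant and $\tau Z\le1/2$, then*

$$|\alpha'|\le\tfrac34|\alpha|+C\Big(\sigma+\frac{G(\sigma+\eta)}{\sqrt{rn}}+\tau Z\Big).$$

*Proof.* Put $\phi=e(V\cdot X)$, $\theta=E\phi U$ and $u=\sqrt n\,E\phi x$. By Lemma 3,

$$\theta=\frac u{\sqrt n}+\theta_1,\qquad\theta_1=\frac1K\sum_l\psi(s_l,\alpha)\,m_l+O(\sqrt r\,\eta),\tag{8}$$

where the error is measured in norm. If $|\alpha|\le1/2$, Gaussian integration by parts gives

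$$u=(pV+q\bar V)/\|V\|,\tag{9}$$

where $p$ and $q$ are the averages over $l$ of $\partial\psi(s_l,\alpha)$ and $\bar\partial\psi(s_l,\alpha)$.

Let $Q=E\|V'\|^2=b+b(b-1)\|\theta\|^2$ and

$$\xi_k=\frac{K(V'-b\theta)\cdot m_k}{r\sqrt b}.$$

Let $Z$ be the largest of the $|\xi_k|$ and of the deviations of $\|V'\|^2$ and $V'\cdot V'$ from their means, these two divided by $\tau Q$. Since $Q^2\ge2b^3\|\theta\|^2$, Lemma 3 gives $EZ^2\le C$.

By (8), part (a) holds with $A_k=O(\eta)+(K/r)E[\phi\,x\cdot m_k]$. The last expectation is always $O(\sqrt{r/n})$. Under (9) it equals $(ps_k+q\bar s_k)/n$.

By Lemma 3 and Chebyshev's inequality, $\|V'\|^2\le C(b+b^2r)$ except with probability $C/b$. This gives (b).

For (c), equation (9) and Lemma 4(b) give

$$\|u\|^2=c_0^2+O(\sigma+|\alpha|),\qquad u\cdot u=p^2\alpha+2pq+q^2\bar\alpha=\tfrac12c_0^2\alpha+O(\sigma+|\alpha|^2).$$

Together with Lemma 4(c), this shows that

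$$\nu:=\max\big(|E\phi^2|,\ |u\cdot u|/\|u\|^2\big)\le\tfrac34|\alpha|+C\sigma.$$

Put $\vartheta=b\|\theta_1\|/\sqrt Q$. Replacing $\theta$ by $u/\sqrt n$ changes both $Q$ and $E\,V'\cdot V'=bE\phi^2+b(b-1)\theta\cdot\theta$ by $O((\vartheta+\vartheta^2)Q)$. Hence

$$|\alpha'|\le\nu+C(\vartheta+\vartheta^2+\tau Z).$$

Since $|\alpha'|\le1$, the term $\vartheta^2$ can be dropped after enlarging $C$. Finally, $\|\theta_1\|\le C\sqrt r(\sigma+\eta)$ and $\|V'\|^2\le\frac32Q$. So $\vartheta\le CG(\sigma+\eta)/\sqrt{rn}$. ∎

### 5.3 Self-organization

**Lemma 6.** *There are random neurons $j_1,\dots,j_K$, asymptotically independent and uniform on the ring, such that whp $\min_kD_{j_k}(s_k)\ge c\lambda$ at the end of rough tuning.*

*Proof.* An index $t$ refers to the state after batch $t$, or to the variables of Lemma 5 for that batch. We write $s^t$ for the vector of signals and use the maximum norm.

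*The first batch.* Initially $V=\sum e_lw_l$ and $\sum e_l^2=0$. So $\alpha_0=o_P(1)$, and $s^0/\sqrt r$ converges in law to $K$ independent standard circular complex Gaussian variables. Lemma 5(a) and Lemma 4(a) give

$$s^1=G_1\big(c_0s^0+b^{-1/2}\xi^1+o_P(\tau)\big).$$

Since $rn\to\infty$, the difference $U\cdot m_k/r-\mathbf 1\{z=k\}$ tends to zero in $L^2$. Thus $\xi_k^1$ is, up to $o_P(1)$, the centered sum of the variables $Kb^{-1/2}\phi_i\mathbf 1\{z_i=k\}$. Both $\psi(s_k^0,\alpha_0)$ and $\chi(s_k^0,\alpha_0)$ are $o_P(1)$. By the central limit theorem, conditionally on the initial prototypes, $\xi^1$ converges to $K$ independent circular Gaussian variables of variance $K$.

Hence every subsequential limit of $s^1/(G_1\tau)$ consists of i.i.d. nondegenerate circular Gaussian variables. Let $j_k$ be the cell containing $s_k^1$. These cells are asymptotically independent and uniform. Moreover, the inequalities

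$$\sigma_0\le\tau/\delta,\qquad\sigma_1\ge\delta G_1\tau,\qquad\min_kD_{j_k}(s_k^1)\ge\delta\sigma_1\tag{10}$$

hold with limiting probability as close to 1 as we wish, if $\delta$ is small. Fix $\delta$, and allow constants to depend on it.

Put $\omega=\min(\lambda,1/\tau)^{1/4}$. By Lemma 5 and Chebyshev's inequality, the bounds

$$Z_t\le t\omega,\qquad b^{-1/2}Z_t\le\tfrac12\sin(\pi/M),\qquad G_t\ge c\lambda\qquad(t\le L)\tag{11}$$

all hold except with probability $O(\omega^{-2}+L/b)=o(1)$. We work on (10), (11), and a whp event on which $\alpha_0=o(1)$. The rest of the argument is deterministic.

*Amplification.* Let $t_*$ be the first $t\ge1$ with $\sigma_t>\lambda^{-1/2}$. Put

$$t_0=\Big\lceil2+\frac{2\log(1/\tau)}{\log\lambda}\Big\rceil.$$

Then $t_0=o(\log N)$ and $t_0^2\omega\tau\to0$. We show by induction that, uniformly for $1\le t<\min(t_*,t_0)$,

$$\alpha_t=o(1),\qquad\sigma_{t+1}\asymp G_{t+1}\sigma_t,\qquad\sigma_{t+1}\ge\lambda^{1/2}\sigma_t.$$

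By (10) and the growth at earlier steps, $\sigma_t\ge c\,2^t\lambda\tau$. Lemmas 4(a) and 5(a) then give

$$s^{t+1}=c_0G_{t+1}\big(s^t+O(\varepsilon_t\sigma_t)\big),\qquad\varepsilon_t=\sigma_t+|\alpha_t|+\frac1{rn}+\frac{t\,\omega}{2^t\lambda}.\tag{12}$$

If $\alpha_t=o(1)$, this proves the two claims about $\sigma_{t+1}$. Lemma 5(c) now yields

$$|\alpha_{t+1}|\le\tfrac34|\alpha_t|+C\Big(\sigma_t+\frac{\sigma_{t+1}}{\sqrt{rn}}+t_0\omega\tau\Big).\tag{13}$$

By (10), this also holds for $t=0$, which starts the induction. As long as $t+1<t_*$, the bracket in (13) is uniformly $o(1)$. This completes the induction.

Since $\sigma_1\ge\tau$, the growth bound forces $t_*\le t_0$. It also gives $\sum_{t<t_*}\sigma_t=o(1)$. Summing (13) then gives $\sum_{t<t_*}|\alpha_t|=o(1)$. Since $t_0/(rn)\to0$ and $\omega/\lambda\to0$, we conclude that $\sum_{1\le t<t_*}\varepsilon_t=o(1)$.

By (12), $s^{t_*}$ is therefore a positive multiple of $s^1+o(\sigma_1)$. With (10) and (13), this gives

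$$\min_kD_{j_k}(s_k^{t_*})\ge\frac\delta2\sigma_{t_*},\qquad|\alpha_{t_*}|\le o(1)+\frac{C\sigma_{t_*}}{\sqrt{rn}}.$$

*Locking.* If $\sigma_{t_*}\ge(rn)^{1/4}$, all depths already tend to infinity. Otherwise $\alpha_{t_*}=o(1)$. Put $\mu=\min(1,\sigma_{t_*})$. By Lemma 4(a) and (d), each $\psi(s_k^{t_*},\alpha_{t_*})$ has depth at least $c\mu$ in cell $j_k$.

The errors in Lemma 5(a) at the next step are $O((t_*+1)\omega\tau+\sigma_{t_*}/(rn))$. This is $o(\mu)$, because $\sigma_{t_*}\ge c\,2^{t_*}\lambda\tau$ and $t_0\omega\tau\to0$. So after one more batch all depths are at least $c\lambda\mu\ge c\lambda^{1/2}$.

Suppose now that all depths are at least $D$, where $D\to\infty$. Whatever the value of $\alpha$, a new stock of sector $k$ misses $j_k$ with probability at most $2e^{-D^2/2}$. Hence $\psi(s_k,\alpha)=e_{j_k}+o(1)$, and $A_k=o(1)$. By (11), the next depths are at least $G(\frac12\sin(\pi/M)-o(1))\ge c\lambda$, with $c$ independent of $\delta$. This persists up to step $L$, and $L\ge t_*+2$ for large $N$. Letting $\delta\to0$ finishes the proof. ∎

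### 5.4 Fine tuning

*Proof of Theorem 3.* By Lemma 6, whp the rough map sends a new stock of sector $k$ to $j_k$ with probability $1-o(1)$. As $K\le M$, whp the neurons that survive the first fine batch are exactly $j_1,\dots,j_K$. If two of these coincide, recovery fails. They are distinct with probability tending to the product in the theorem, and we now assume this.

Put $p=\lfloor N/3\rfloor/K$. Let $\phi_k$ indicate that a stock is won by $j_k$, and let $W_k=\sum\phi_kU$ over the first fine batch. The indicator $\phi_k$ differs from $\mathbf 1\{z=k\}$ with probability $o(1)$. So Lemma 3 and Cauchy–Schwarz give $E\phi_kU=m_k/K+o(\sqrt r)$. The variance bounds of Lemma 3 then show that whp

$$W_k\cdot m_l=pr\,(\delta_{kl}+o(1)),\qquad W_k\cdot W_l=(p+p^2r)(\delta_{kl}+o(1)).\tag{14}$$

Put $\hat W_k=W_k/\|W_k\|$, and take a stock of sector $k$ that is independent of these vectors. For $l\ne k$, the variable $X\cdot(\hat W_k-\hat W_l)$ is normal. Its mean is $(1+o(1))pr/\sqrt{p+p^2r}$ and its variance is $(2+o(1))/n$. By (7), it is negative with probability at most

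$$\exp\Big\{-(1+o(1))\Big(\frac4{nr}+\frac4{npr^2}\Big)^{-1}\Big\}\le N^{-1-\gamma/5}.\tag{15}$$

So whp every stock of the second fine batch is classified correctly.

On that event, the final prototypes are the normalized sums over the true sectors in the second fine batch. These true sums satisfy (14) whp by the same argument. Given the factors, they are independent of all stocks outside that batch. So (15) and a union bound show that whp all those stocks are also classified correctly. ∎

## 6 Comparison of the two methods

The last two conditions in (7) cannot be substantially weakened for any method. Bounds of this kind are known (Bunea et al (2020), Ndaoud (2022), Chen, Yang (2021)). We include a short proof for model (1).

**Proposition 4.** *Let $\rho\to0$. Suppose that either $\rho T\le(4-\gamma)\log N$ for a fixed $\gamma\in(0,4)$, or $\rho^2NT=o(\log N)$. Then no method based on $X_1,\dots,X_N$ recovers the sectors exactly with probability bounded away from zero.*

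*Proof.* In the first case, reveal the factors. The stocks then give independent classification problems. Whp, each has Bayes error at least

$$\frac2K\,P\Big(\mathcal N(0,1)>\frac{\sqrt n\,\|m_1-m_2\|}2\Big)\ge N^{-1+\gamma/5}.$$

So the success probability is at most $K!\,(1-N^{-1+\gamma/5})^N+o(1)\to0$.

In the second case, draw a uniform labeling $z'$, and obtain $z$ by adding 1 modulo $K$ to the label of a uniformly chosen stock. Then $z$ is uniform. Reveal $z'$. Whp the $N$ candidates for $z$ are distinct partitions.

The correlation matrix of each candidate differs from that of $z'$ by at most $2N\rho^2$ in squared Frobenius norm. All eigenvalues of these matrices are at least $1-\rho$. So the Kullback–Leibler divergence between the corresponding laws of the data is at most $nN\rho^2/(1-\rho)^2=o(\log N)$. Fano's inequality finishes the proof. ∎

If $T=o(N\log N)$, the last condition in (7) follows from the second. Throughout this range the map therefore attains the optimal threshold, including its constant. Table 1 shows the case $T=N$.

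Table 1. Sector correlation $\rho\to0$ needed when $T=N$.

| Method | Fails for | Exact recovery for |
|---|---|---|
| Best possible | $\rho\le(4-\gamma)\log N/N$ | $\rho\ge(4+\gamma)\log N/N$ |
| SOM of Section 2, $M\to\infty$ slowly | $\rho\le(4-\gamma)\log N/N$ | $\rho\ge(4+\gamma)\log N/N$ |
| Single, average, complete linkage | $\rho=o(1/\sqrt{N\log N})$, at chance level | $\rho\ge C\sqrt{\log N/N}$ (known) |

For example, take $T=N$ and $\rho=N^{-3/4}$. Then the map makes no error, while every cut of the average linkage tree into $o(N)$ branches has purity $1/K+o(1)$.

## 7 Conclusion

We have compared the SOM and ultrametric trees in a model where the true sectors are known. It was proved that:

1. For series of length $T\ge N^\kappa$, single, average and complete linkage are at chance level unless $T$ is at least of order $1/(\rho^2\log N)$. With the known sufficient length $C\log N/\rho^2$, this answers the question of Marti et al (2016) for these methods, in this regime, up to logarithmic factors.
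2. No processing of the weighted minimum spanning tree, planar filtered graph or bounded nearest-neighbor graph avoids this barrier.
3. For large portfolios, a batch SOM started from random prototypes needs only $T=(4+o(1))\log N/\rho$ observations and linear time. No method can manage with fewer.

The results are asymptotic and concern Gaussian returns with equally likely sectors. The map analyzed is the ring variant of Section 2, and we do not treat the online hexagonal map. Theorem 2 does not cover the weighted, centroid or Ward linkage rules. For $T\gtrsim N\log N$, Theorem 3 is optimal only up to an arbitrarily slowly growing factor.
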